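\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Collapse of the Gaussian Connectivity Ensemble in Granular Statistical Mechanics and an Equation of State for Non-Overlapping Packs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connectivity function, proposed as a replacement for the granular volume function, has so far been treated by Gaussian integration. We first show that this collapses the pack: with $n$ contacts, the mean volume is at most of order $n^{3/4}$ in two dimensions and $n^{5/6}$ in three. We then impose non-overlap exactly, at any contacture $\tau$ and compactivity $X$. For non-degenerate contact networks in $d=2,3$ we prove that the entropy is $n\ln w+O(n)$, where $w=\min(X,\tau^{d/2})$, and that the mean volume is within constant factors of $nw$. (For $d=3$ and large $X$, the upper bound is proved for most system sizes.) The main tool is an inequality by which the volume controls the entropy of all the interior contacts. For homogeneous disordered networks the thermodynamic limit exists. Its equation of state crosses over from $\av{V}\propto n\tau^{d/2}$ to $\av{V}=nX$, and the latter regime has the largest entropy at a given volume.
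\end{abstract}

\maketitle

Granular statistical mechanics (SM) was set up to deliver equations of state \cite{EdOa89,Baetal18}. In its original form, a static structure of volume $V$ has the weight $e^{-V/X}$, with $X$ the compactivity. Blumenfeld, Amitai, Jordan and Hihinashvili \cite{Bletal16} took the structural degrees of freedom (DOFs) to be the positions $\vec x_i$ of the $n$ contacts. They observed that $V$ depends only on the boundary contacts and concluded that the volume ensemble misses most of the entropy, a conclusion that has been debated \cite{BeKa17}. They replaced $V$ by the connectivity function $\C=\sum_q r_q^2$, where the vectors $\vec r_q$ join neighbouring contacts on a grain, and $X$ by the contacture $\tau$. Both proposals are limits of
\begin{equation}\label{Z}
Z=\int \Theta\; e^{-\C/\tau-V/X}\prod_{i=2}^{n}d\vec x_i\ .
\end{equation}
Here one contact is pinned, and $\Theta$ is 1 on allowed configurations and 0 otherwise. The entropy is $S=\ln Z+\av{\C}/\tau+\av{V}/X$. As in \cite{Bletal16}, we neglect the boundary forces and let the contact positions vary continuously.

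Existing calculations avoid $\Theta$. In \cite{Bletal16}, with $\Theta=1$ and $X=\infty$, the extensivity of $S$ was checked numerically and an approximate argument gave $\av{V}\sim n\tau^{d/2}$ in $d$ dimensions. Amitai and Blumenfeld \cite{AmBl17} then found that the signed volume averages to zero in that ensemble. They traced this to crossing $\vec r$-vectors, wrote down a hard constraint against crossings, and replaced it by Lagrange multipliers to keep the integral Gaussian. The earlier equipartition law, $\av{V}\simeq nX$, was also obtained by Gaussian integration \cite{Bletal12}.

Here, we first show that no uniformly stable Gaussian weight gives an extensive volume. We then keep $\Theta$ exactly and determine how the entropy and the mean volume scale over the whole range of $\tau$ and $X$, in two ($2d$) and three dimensions ($3d$). Finally, we construct the thermodynamic limit and its equation of state. No small parameter or mean-field approximation is used.

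In $2d$, the $\vec r$-vectors cut the plane into polygons around grains and around cells. In $3d$ they outline polyhedra, whose faces we triangulate. We call these polygons and polyhedra \emph{tiles}, and their bounding segments or triangles \emph{facets}. Tiles meet face to face, their vertices are the contacts, and the contacts of each tile are connected by the $\vec r$-vectors on it. We specify the topology by one reference tiling of all space. For a closed cube $Q$, the pack $P(Q)$ consists of the tiles that meet $Q$ in the reference. We write $P_L$ for the pack of the cube $Q_L$ of side $L$ centred at the origin.

A microstate is an assignment of new positions to the contacts of the pack. It is allowed if the facets of every tile bound a simple polygon or polyhedron, oriented as in the reference, and no two tiles overlap. $V$ is the total volume of the tiles. Thus $\Theta$ is invariant under orientation-preserving affine maps, and any part of an allowed configuration is allowed.

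We assume that the reference is non-degenerate, in the following sense.

(a) In suitable units, each tile has diameter at most 1, and no unit ball meets more than $\kappa$ tiles, contacts or $\vec r$-vectors.

(b) There are clearances $0<\delta_i\le1$ such that moving every contact by less than its clearance gives an allowed configuration. The mean of $\ln(1/\delta_i)$ over the pack is at most $\kappa$.

Condition (b) only excludes an abundance of extremely flat tiles. Suppose the tiles are cut into simplices, leaving the facets whole, and let $h_i$ be the least height of these simplices above a face opposite to contact $i$. Displacements below $\delta_i=h_i/(2d+2)$, interpolated linearly, have gradient at most $1/2$ and so define an orientation-preserving homeomorphism of space. A bounded mean of $\ln(1/h_i)$ therefore suffices. Convexity of the tiles, which \cite{AmBl17} aims to enforce, may be added to $\Theta$ without changing any argument, provided that (b) still holds.

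Below, $K$ denotes positive constants that depend only on $d$ and $\kappa$ and may change between formulas. By (a), $L^d/K\le n\le KL^d$. The tiles that meet any connected set form a connected network of $\vec r$-vectors, since tiles that touch share a contact. Also, a facet on the boundary of $P(Q)$ lies outside $Q$, so its tile in $P(Q)$ meets the surface of $Q$.

To expose the problem with the Gaussian treatment, set $\Theta=1$ and take any weight $e^{-\mathcal H}$, where $\mathcal H$ is a quadratic form with $\mathcal H\ge\epsilon\,\C/\tau$. Ref.~\cite{Bletal16} has $\epsilon=1$, and the multiplier terms of \cite{AmBl17} are quadratic. The volume is evaluated in \cite{Bletal16} as a sum $\mathcal W$ of the unsigned volumes of simplices, each joining one fixed contact to a boundary facet. This sum also bounds the signed volume. Let $u$ be a Cartesian component of the separation of two contacts linked by $k$ $\vec r$-vectors. The Cauchy--Schwarz inequality gives $u^2\le k\,\C$, and so
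\begin{equation}
\av{u^2}=\tfrac12\max\,(u^2/\mathcal H)\le k\tau/2\epsilon\ .
\end{equation}
For the edges of a facet, $k\le K$. For any two contacts, $k\le KL$, as is seen by following the tiles along a straight segment in $Q_L$. There are at most $KL^{d-1}$ boundary facets. Bounding each simplex volume by a product of $d$ edge lengths, and using H\"older's inequality for the Gaussian moments, we get
\begin{equation}\label{collapse}
\av{\mathcal W}\le K(\tau/\epsilon)^{d/2}\,n^{1-1/(2d)}\ .
\end{equation}
The volume per contact vanishes as $n\to\infty$, which is the familiar collapse of phantom networks \cite{Ja47,Kaetal86}. The law $\av{V}\sim n\tau^{d/2}$ is therefore false in the ensemble for which it was derived. Multipliers cannot restore it unless they drive $\epsilon$ to zero as a power of $n$.

The volume weight alone has a different defect. At $\tau=\infty$ the integrand of (\ref{Z}) is invariant under volume-preserving stretches. These carry a small neighbourhood of the reference to infinitely many disjoint copies of equal weight, so $Z$ diverges.

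We therefore study (\ref{Z}) with the exact $\Theta$, for $0<\tau<\infty$ and $0<X\le\infty$. Define
\begin{equation}
p=\tau^{d/2}/X\ ,\qquad w=\min\big(X,\tau^{d/2}\big)\ .
\end{equation}
We prove that, whenever $L\ge K$ and $p\le e^{L}$,
\begin{gather}
|S-(n-1)\ln w|\le Kn\ ,\label{mainS}\\
nw/K\le\av{V}\le Knw\ .\label{mainV}
\end{gather}
There is one qualification. In $3d$ with $p<1$, we prove the upper bound in (\ref{mainV}) on average over system sizes, in the form (\ref{V3}) below.

We start with two exact identities. Rescaling all the positions gives $Z(\lambda^2\tau,\lambda^dX)=\lambda^{d(n-1)}Z(\tau,X)$, an argument also used for Gaussian random surfaces \cite{Ametal97}. Differentiating at $\lambda=1$,
\begin{equation}\label{equi}
\frac{2\av{\C}}{d\,\tau}+\frac{\av{V}}{X}=n-1\ .
\end{equation}
Next, let $X=\infty$, let $\Gamma=\sum_q\vec r_q\otimes\vec r_q$ be the fabric tensor, and let $\Lambda$ be a positive symmetric matrix. The substitution $\vec x_i\to(1+\tau\Lambda)^{-1/2}\vec x_i$ gives
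\begin{equation}\label{wishart}
\av{e^{-\Tr\Lambda\Gamma}}=\det(1+\tau\Lambda)^{-(n-1)/2}\ .
\end{equation}
Thus $\Gamma$ has a Wishart distribution for every network. The equipartition of $\C$ found in \cite{Bletal16} survives the constraint exactly.

To bound $Z$ from above, define
\begin{equation}
A=\ln Z-\tfrac d2(n-1)\ln(\pi\tau)\ ,
\end{equation}
which depends on $\tau$ and $X$ only through $p$. Let $P^{(1)},P^{(2)},\dots$ be sub-packs of $P$ with no contacts in common. Contract each to a point and choose a spanning tree of the resulting network, whose edges we call links. In (\ref{Z}), keep only the constraints and weights within the sub-packs and the factors $e^{-r^2/\tau}$ of the links. This increases the integrand. The links and the relative positions within the sub-packs are coordinates with unit Jacobian, and each link integrates to $(\pi\tau)^{d/2}$. Hence
\begin{equation}\label{sub}
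A(P)\le\sum_kA(P^{(k)})\ ,\qquad A(P)\le0\ ,
\end{equation}
where the second inequality is the case of no sub-packs.

To bound $Z$ from below, integrate only over displacements of the reference within the clearances, rescaled by $w^{1/d}$. These configurations are allowed and their tiles have diameters at most $3w^{1/d}$, so $\C/\tau+V/X\le Kn$. Therefore
\begin{equation}\label{low}
\ln Z\ge(n-1)\ln w-Kn-d\sum_i\ln(1/\delta_i)\ .
\end{equation}

We now come to the central step. For any probability density $\rho$ on the allowed configurations, with $\av{\C}$ finite, and for any $\tau>0$, the entropy $S=-\av{\ln\rho}$ obeys
\begin{equation}\label{key}
S\le(n-m)\ln\frac{\av{V}}{n}+\frac d2(m-1)\ln(\pi\tau)+\frac{\av{\C}}{\tau}+Kn\ .
\end{equation}
Here $m\le KL^{d-1}$ is the number of contacts on the tiles that meet the surface of $Q_L$. The proof applies, on every scale, the observation of \cite{Bletal16} that a volume is fixed by its boundary. The contacts are ordered as in nested dissection \cite{Ge73}.

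Bisect $Q_L$ repeatedly into cubes of side $\ell_j=2^{-j}L$, $j=0,\dots,J$, stopping at $1\le\ell_J<2$. Let $G_j$ be the set of contacts of the tiles that meet the surface of a level-$j$ cube, and let $G_{J+1}$ contain all the contacts. These sets increase with $j$, and $|G_0|=m$. The choice of pinned contact does not affect $S$, and we take it in $G_0$.

Assign each contact $i\in G_{j+1}\setminus G_j$ to a level-$j$ cube $Q(i)$ whose pack contains it. For $j<J$, choose the parent of a cube responsible for $i$ being in $G_{j+1}$. Then $i$ lies within unit distance of the surface of a child of $Q(i)$. By (a), each level-$j$ cube receives at most $K\ell_j^{d-1}$ contacts, and this also holds for $j=J$. The total number at level $j$ is thus at most $Kn/\ell_j$.

For a level-$j$ cube $Q$, let $R_Q$ be the closure of the set around which the boundary of $P(Q)$ has non-zero winding number, and let $V_Q$ be its volume. Both depend only on the positions of the contacts in $G_j$. Winding numbers add over tiles, because shared facets cancel. In an allowed configuration, $R_Q$ is therefore exactly the region occupied by the tiles of $P(Q)$, and it contains all their contacts. A tile meets at most $3^d$ cubes of one level, so $\sum_QV_Q\le3^dV$ at each level.

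Choose a spanning tree $T$ of $\vec r$-vectors on $G_0$ and form the trial density
\begin{equation}
\rho_0=\prod_{q\in T}\frac{e^{-r_q^2/\tau}}{(\pi\tau)^{d/2}}\ \prod_{i\notin G_0}\frac{\mathbf 1[\vec x_i\in R_{Q(i)}]}{V_{Q(i)}}\ ,
\end{equation}
with a factor taken as zero if its denominator vanishes. Integrating level by level, from the finest to the coarsest, shows that $\int\rho_0\le1$. Gibbs' inequality, $S\le-\av{\ln\rho_0}$, then gives
\begin{equation}
S\le\frac d2(m-1)\ln(\pi\tau)+\frac{\av{\C}}{\tau}+\sum_{i\notin G_0}\av{\ln V_{Q(i)}}\ .
\end{equation}
At level $j$ we use $\ln y\le\ln\lambda_j+y/\lambda_j$, with $\lambda_j=\ell_j^d\av{V}/n$. The terms $y/\lambda_j$ of that level add up to at most $K\ell_j^{d-1}\av{V}/\lambda_j=Kn/\ell_j$. Consequently,
\begin{equation}
\sum_{i\notin G_0}\av{\ln V_{Q(i)}}\le(n-m)\ln\frac{\av{V}}{n}+Kn\sum_{j=0}^{J}\frac{1+\ln\ell_j}{\ell_j}\ .
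\end{equation}
The last sum is bounded independently of $L$, since the $\ell_j\ge1$ form a geometric sequence. This proves (\ref{key}).

We apply (\ref{key}) to the ensemble (\ref{Z}). By (\ref{equi}), $\av{\C}/\tau\le dn/2$. Since $p\le e^L$, we also have $m\ln(\tau^{d/2}/w)\le mL\le Kn$. Using $S\ge\ln Z$, (\ref{low}) and (b) on the left, we obtain
\begin{equation}\label{sandwich}
-Kn\le S-(n-1)\ln w\le(n-m)\ln\frac{\av{V}}{nw}+Kn\ .
\end{equation}
For $L\ge K$ we have $m\le n/2$, and the lower bounds in both (\ref{mainS}) and (\ref{mainV}) follow. If $w=X$, then (\ref{equi}) gives $\av{V}\le nw$, and (\ref{sandwich}) completes (\ref{mainS}). If $w=\tau^{d/2}$, then (\ref{equi}) and $A\le0$ give $S\le\frac d2(n-1)\ln(e\pi\tau)$, which again completes (\ref{mainS}).

It remains to bound the volume from above when $p<1$. The squared diameter of a tile is at most $K$ times the sum of $r_q^2$ on it. In $2d$ this gives $V\le K\C$, and (\ref{equi}) yields $\av{V}\le Kn\tau$.

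In $3d$ the same estimate controls only areas, and we must exclude a few very large tiles at the boundary. Since $\partial\av{V}/\partial(1/X)$ is minus the variance of $V$, it suffices to take $X=\infty$. Let $\C_s$ be the sum of $r_q^2$ over the $\vec r$-vectors on the tiles that meet the surface of $Q_L$. The surface area of the pack is at most $K\C_s$, so the isoperimetric inequality gives $V\le K\C_s^{3/2}$. These tiles share no contacts with $P_{L-5}$. Insert $e^{\C_s/2\tau}$ in (\ref{Z}) and repeat the derivation of (\ref{sub}) with the single sub-pack $P_{L-5}$. There are at most $KL^2$ links, and each retains a factor $e^{-r^2/2\tau}$. With $A_L=A(P_L)$, this gives
\begin{equation}
\ln\av{e^{\C_s/2\tau}}\le A_{L-5}-A_L+KL^2\equiv B_L\ .
\end{equation}
Hence $\C_s/2\tau$ exceeds $B_L+t$ with probability at most $e^{-t}$, and $\av{V}^{2/3}\le K\tau B_L$.

We control the increment in $B_L$ by averaging over sizes, as in cavity arguments \cite{Aietal03}. By (\ref{sub}), $A_L$ is non-positive and non-increasing in $L$. The integral of $A_{L'-5}-A_{L'}$ over $L\le L'\le2L$ therefore telescopes to at most $5|A_{2L}|$. If $P_{2L}$ satisfies (b), then $|A_{2L}|\le KL^3$ by (\ref{low}). Thus
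\begin{equation}\label{V3}
\frac1L\int_L^{2L}\left(\frac{\av{V}}{n}\right)_{L'}^{2/3}dL'\le K\tau\ .
\end{equation}
In particular, $\av{V}\le K\eta^{-3/2}n\tau^{3/2}$ for all but a fraction $\eta$ of the sizes between $L$ and $2L$.

Letting the topology vary does not change these scalings. By (a), a network can be described by listing, for each unit box, its contacts and their tiles, facets and $\vec r$-vectors. There are boundedly many options per box, so at most $e^{Kn}$ unlabelled networks are possible for given $n$ and $L$. Any distribution over those satisfying (b) adds between $0$ and $Kn$ to the entropy. Eq.~(\ref{mainS}), and (\ref{mainV}) wherever it holds for every $L$, remain valid after averaging over it.

To obtain an equation of state, let the reference be drawn from a translation-invariant ergodic distribution that satisfies (a) and has a spatial mean of $\ln(1/\delta_i)$ below $\kappa$. This includes periodic networks with a random offset. By the ergodic theorem, $n/L^d$ tends to a constant $\nu$, and (b) holds with probability tending to one. Limits below are in probability over the reference. We show that $A/n$ tends to a non-random convex function $\phi(p)$ for every $p\ge0$. Moreover, for all but countably many $p>0$,
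\begin{equation}\label{eos}
\lim_{L\to\infty}\frac{\av{V}}{n}=\tau^{d/2}\,v(p)\ ,\qquad v=-\phi'\ ,
\end{equation}
where $v$ is non-increasing and
\begin{gather}
1/K\le v(p)\max(1,p)\le K\ ,\label{vb}\\
\lim_{p\to0}v(p)=v_0\in(0,\infty)\ ,\qquad\lim_{p\to\infty}p\,v(p)=1\ .\label{vl}
\end{gather}

The existence of $\phi$ follows the standard subadditive route \cite{Ru69,AkKr81}. Let $a_L$ be the mean of $A_L/L^d$ over references, which is bounded by (\ref{sub}) and (\ref{low}). Cubes of side $\ell$ on a grid of spacing $\ell+3$ have packs with no common contacts. Applying (\ref{sub}) and averaging over the offset of the grid gives
\begin{equation}\label{grid}
A_L\le(\ell+3)^{-d}\int_{\vec y+Q_\ell\subset Q_L}A\big(P(\vec y+Q_\ell)\big)\,d\vec y\ .
\end{equation}
Taking means, $\limsup_La_L\le a_\ell\,\ell^d/(\ell+3)^d$ for every $\ell$, so $a_L$ has a limit $a$. By the ergodic theorem, the right side of (\ref{grid}), divided by $L^d$, converges in mean to $a_\ell\,\ell^d/(\ell+3)^d$, which can be made arbitrarily close to $a$. The positive part of $A_L/L^d-a$ thus vanishes in mean. Since $a_L\to a$, so does the negative part. Hence $A/n\to\phi=a/\nu$.

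Each $A$ is convex in $p$, with $-\partial A/\partial p=\av{V}/\tau^{d/2}$. Derivatives of convex functions converge wherever the limit is differentiable, which proves (\ref{eos}). The lower bound in (\ref{vb}) is that of (\ref{mainV}), and $pv\le1$ follows from (\ref{equi}). Convexity also gives
\begin{equation}
0\le\frac{A(0)-A(p)}{np}\le\frac{\av{V}_{X=\infty}}{n\tau^{d/2}}\ .
\end{equation}
The middle expression converges to a constant. That constant is at most $K$, by (\ref{mainV}) in $2d$ and by (\ref{V3}) in $3d$. So $\phi$ is continuous at $p=0$, and $v(p)\le[\phi(0)-\phi(p)]/p\le K$. This proves (\ref{vb}) and, by monotonicity, the first limit in (\ref{vl}). The entropy per contact converges as well. By (\ref{equi}), its limit is
\begin{equation}\label{s}
s=\tfrac d2\ln(e\pi\tau)+\phi(p)-\big(\tfrac d2-1\big)\,p\,v(p)\ ,
\end{equation}
which also holds at $p=0$, with the last term absent.

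For the second limit in (\ref{vl}), use scaling to write $\lim n^{-1}\ln Z=\ln X+\psi(\beta)$, with $\beta=X^{2/d}/\tau=p^{-2/d}$. The function $\psi$ is convex and non-increasing. For $\beta\le1$ it is at most $K$, by (\ref{mainS}) and $\ln Z\le S$. It therefore has a finite limit $\psi_0$ as $\beta\to0$. Using (\ref{equi}) and convexity,
\begin{equation}
0\le\tfrac d2(1-pv)=-\beta\psi'(\beta)\le2\big[\psi(\beta/2)-\psi(\beta)\big]\to0\ .
\end{equation}
Thus, when $\tau\to\infty$ is taken after $L\to\infty$, the volume ensemble is well defined. It has
\begin{equation}\label{edw}
\av{V}/n\to X\ ,\qquad s\to\ln X+\psi_0+1\ .
\end{equation}

We can now compare the ensembles at equal volume. Take any state obeying (\ref{eos}). Gibbs' inequality gives $S\le\ln Z(\tau',X')+\av{\C}/\tau'+\av{V}/X'$ for all $\tau'$ and $X'$. Set $X'=\tau^{d/2}v(p)$, and let $L\to\infty$ and then $\tau'\to\infty$. The result is
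\begin{equation}\label{max}
s\le\ln\Big(\lim\av{V}/n\Big)+\psi_0+1\ ,
\end{equation}
and (\ref{edw}) attains this bound. The volume ensemble therefore has at least as much entropy per contact as any of these states with the same volume.

To conclude, the Gaussian connectivity ensemble has a sub-extensive volume, and it is the non-overlap constraint that gives a pack its size. With the constraint imposed exactly, the extensive entropy and the scaling $\av{V}\sim n\tau^{d/2}$ anticipated in \cite{Bletal16} are proved in $2d$ and $3d$. They form one end of a single equation of state, whose other end is the structural equipartition law of \cite{Bletal12}. The dependence of $V$ on the boundary alone causes no loss of entropy, because the interior contacts are confined by the constraint. The defect of the pure volume weight is its invariance under stretching, which any finite $\tau$ removes.

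Free energies of fluctuating elastic networks have been constructed rigorously before \cite{KoLu14,Cietal20}, with prescribed boundary deformations and finite interactions. Those results do not cover the hard constraint that is responsible for (\ref{mainV}). Numerical counts of jammed soft-particle packs \cite{Asetal14} concern a different, discrete set of states. Like \cite{Bletal16}, we have not imposed force balance or fixed grain shapes.

Several questions remain. We have not computed $v_0$ or $\psi_0$, excluded jumps in $v(p)$, or removed the average over sizes in (\ref{V3}). At $X=\infty$ exactly, we have bounds on $\av{V}/n$ but no proof that it converges. The next step is to couple the constrained ensemble to the boundary forces. Meanwhile, (\ref{wishart}) has no free parameter once $\tau$ is fixed by $\av{\C}$, and so offers a direct test of the connectivity ensemble on measured contact networks.

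\begin{thebibliography}{99}
\bibitem{EdOa89} S. F. Edwards and R. B. S. Oakeshott, Physica A \textbf{157}, 1080 (1989).
\bibitem{Baetal18} A. Baule, F. Morone, H. J. Herrmann and H. A. Makse, Rev. Mod. Phys. \textbf{90}, 015006 (2018).
\bibitem{Bletal16} R. Blumenfeld, S. Amitai, J. F. Jordan and R. Hihinashvili, Phys. Rev. Lett. \textbf{116}, 148001 (2016); arXiv:1507.03779.
\bibitem{BeKa17} V. Becker and K. Kassner, Phys. Rev. Lett. \textbf{119}, 039801 (2017), and the accompanying Reply.
\bibitem{AmBl17} S. Amitai and R. Blumenfeld, Phys. Rev. E \textbf{95}, 052905 (2017); arXiv:1701.05860.
\bibitem{Bletal12} R. Blumenfeld, J. F. Jordan and S. F. Edwards, Phys. Rev. Lett. \textbf{109}, 238001 (2012); arXiv:1204.2977.
\bibitem{Ja47} H. M. James, J. Chem. Phys. \textbf{15}, 651 (1947).
\bibitem{Kaetal86} Y. Kantor, M. Kardar and D. R. Nelson, Phys. Rev. Lett. \textbf{57}, 791 (1986).
\bibitem{Ametal97} J. Ambj{\o}rn, B. Durhuus and T. Jonsson, \emph{Quantum Geometry} (Cambridge University Press, 1997).
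\bibitem{Ge73} A. George, SIAM J. Numer. Anal. \textbf{10}, 345 (1973).
\bibitem{Aietal03} M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B \textbf{68}, 214403 (2003).
\bibitem{Ru69} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, 1969).
\bibitem{AkKr81} M. A. Akcoglu and U. Krengel, J. Reine Angew. Math. \textbf{323}, 53 (1981).
\bibitem{KoLu14} R. Koteck\'y and S. Luckhaus, Commun. Math. Phys. \textbf{326}, 887 (2014).
\bibitem{Cietal20} M. Cicalese, A. Gloria and M. Ruf, Arch. Ration. Mech. Anal. \textbf{236}, 1127 (2020); arXiv:1809.00598.
\bibitem{Asetal14} D. Asenjo, F. Paillusson and D. Frenkel, Phys. Rev. Lett. \textbf{112}, 098002 (2014).
\end{thebibliography}

\end{document}
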